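\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Dc}{D_{\mathrm{crys}}}
\newcommand{\Dr}{D_{\mathrm{rig}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isolated points of eigenvarieties]{Isolated points and a dimension formula for the eigenvarieties of $\U(n-1,1)$}
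\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G=\U(n-1,1)$, $n\ge 3$, be the unitary group of a hermitian space over an imaginary quadratic field $E$, and let $p$ be a prime split in $E$.

\bigskip
This paper is about the dimension, at classical points, of Emerton's eigenvariety $\EE^q$ for $G$ in a degree $q$ below the middle degree $n-1$.

For $n=3$, Bella\"iche \cite[Theorem 1]{B} proved that a representation which is cohomological in degree $1$ is $p$-adically rigid for two of its three refinements. Rigid means there that, twists aside, it lies in no positive-dimensional family \emph{in which such representations are Zariski dense}. This does not bound the dimension of $\EE^1$, since outside the middle degree nothing forces classical points to be dense in a component. (For other groups, components with few classical points do occur \cite{CM}.) Bella\"iche suggested that similar examples exist in degree $1$ for $\U(n-1,1)$, and he asked for a formula giving the dimension of the eigenvariety in terms of the representation and its refinement.

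In degree $1$ we remove the density hypothesis and give the formula for every $n$ (Theorem~\ref{one}). A discrete automorphic representation which is cohomological in degree $1$ and unramified at $p$ has $n$ refinements. For one of them $\EE^1$ has dimension $2$ at the corresponding point. \emph{The other $n-1$ points are isolated in $\EE^1$ up to twist.} In particular $\EE^1$ is not equidimensional.

The method works in every degree $1\le q\le n-2$. Put $d=n-q$, and consider a representation $\pi$, cohomological in degree $q$, whose Galois representation is
$$\chi\oplus\chi\eps^{-1}\oplus\dots\oplus\chi\eps^{1-d}\oplus\rho',$$
where $\chi$ is a character, $\eps$ is the cyclotomic character and $\rho'$ is pure. List the Hodge--Tate weights in increasing order, and the crystalline eigenvalues in the order given by the refinement. Let $J\subset\{1,\dots,n\}$ be the smallest interval containing the positions, in both lists, of the $d$ characters $\chi\eps^{-j}$. Under a general position assumption (Definition~\ref{gp}), which always holds when $q=1$, the formula at the corresponding point $x$ is
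$$\dim_x\EE^q=n+1-|J|.$$
The inequality $\le$ is Theorem~\ref{rig}. Equality is Theorem~\ref{dim}; in the single degree $q=n-2\ge2$ we prove it under a slope condition, which is empty when $|J|=n$. Twists account for one dimension, so $|J|=n$ is the rigid case.

\bigskip
Here is the closest other work that we know. Clare-Hunt \cite{CH} has proved analogues of Bella\"iche's theorems for Saito--Kurokawa representations, again for families with dense classical points. Barrera Salazar, Graham and Williams \cite{BGW} found that the dimension of the classical symplectic locus in the eigenvariety of $\GL_{2n}$ depends on the refinement through a parabolic subgroup. Lan and Pan \cite{LP} showed that sufficiently regular infinitesimal characters do not occur in completed cohomology below the middle degree. That result constrains the weights, and does not distinguish between refinements.

Our proof takes place modulo an auxiliary split prime $\ell$. The cohomology of degree $q$ injects into that of the closed Newton stratum of dimension $q$, for which $q$ is the middle degree. We show that near $x$ this stratum has an eigenvariety of full dimension $n$, in which automorphic points are dense. This gives crystalline periods at \emph{all} nearby points of $\EE^q$. A congruence relation shows that the characters $\chi\eps^{-j}$ persist along $\EE^q$, and the periods then tie together the weights indexed by $J$.

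Several ideas are borrowed. The use of Newton strata to find chains $\alpha,\ell\alpha,\dots$ among Satake parameters, and to lift cohomology classes at the price of ramification at $\ell$, is due for torsion classes to Boyer \cite{Bo1,Bo2}; see also \cite{CS,Ko}. Emerton and Gee \cite{EG} used congruence relations and group theory to constrain Galois representations outside the middle degree. The interpolation of periods goes back to Kisin \cite{Ki}, and the final comparison of weights extends the argument of \cite{B}.

\section{Preliminaries}

\subsection{Unitary groups}

Fix $E\subset\C$ and an isomorphism $\C\simeq\bar\Q_p$. They determine a place $v$ above $p$ and an identification $G(\Q_p)=\GL_n(\Q_p)$. Coefficients lie in a finite extension $L$ of $\Q_p$, enlarged when necessary. Frobenius elements are geometric, and $\eps$ has Hodge--Tate weight $-1$. A Frobenius eigenvalue at a split prime $\ell$ has \emph{Weil weight} $a$ if its complex absolute value is $\ell^{a/2}$.

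Let $I\subset\GL_n(\Z_p)$ be the upper Iwahori subgroup, $T$ the diagonal torus of $\GL_n(\Q_p)$, $T_0=T\cap I$, and $N_0$ the group of upper unipotent matrices in $I$. Put $T^+=\{u\in T: uN_0u^{-1}\subset N_0\}$.

We fix a neat tame level $K^p$. (For a general level, take throughout the invariants under a finite group.) Let $S\ni p$ be a finite set of primes outside which it is hyperspecial, and let $\HH$ be the spherical Hecke algebra over $\Z_p$ outside $S$. Let $X$ be the Shimura variety of level $IK^p$; it has dimension $n-1$ over $E$. A discrete $p$-power torsion $I$-module $M$ defines a sheaf on $X$. An irreducible algebraic representation $W$ of $\GL_n$ defines a local system, pure of weight $0$. A discrete automorphic representation $\pi$ is \emph{$W$-cohomological in degree $i$} if $H^i(\mathfrak g,K_\infty;\pi_\infty\otimes W^\vee)\neq0$.

\begin{fact}\label{IH}
At any neat level $K$, the intersection cohomology $IH^*$ of the minimal compactification with coefficients in $W^\vee$ is
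$$\bigoplus_{\pi\ \mathrm{discrete}} m(\pi)\,H^*(\mathfrak g,K_\infty;\pi_\infty\otimes W^\vee)\otimes\pi_f^K.$$
The map $IH^i\to H^i(X_K,W^\vee)$ is bijective for $i\le n-2$. The Galois constituents of the cohomology of its cone are algebraic Hecke characters of Weil weight at least $n$.
\end{fact}

The first assertion is Zucker's conjecture \cite{Lo}. The boundary is a finite set, so the cone consists of the stalks of $R^ij_*W^\vee$ for $i\ge n-1$, where $j$ is the inclusion of $X_K$. The Galois action on them is given by \cite{Pi}, and their weights exceed $i$ by purity of the intersection complex.

\subsection{The eigenvariety}

Let $\Pi$ be an admissible unitary Banach representation of $G(\Q_p)$, with a commuting action of a commutative algebra $\TT$. The monoid $T^+$ acts on $\Pi^{N_0}$ by $U_u=\sum_{a\in N_0/uN_0u^{-1}}au$. A \emph{point of $\Pi$} is a pair $y=(\theta,\delta)$ of characters of $\TT$ and $T$ by which $\TT$ and the $U_u$ act on some non-zero locally analytic vector of $\Pi^{N_0}$. We call such a vector an \emph{eigenvector}, and $\delta|_{T_0}$ the \emph{weight} of $y$. If $(\lambda_1,\dots,\lambda_n)$ is the derivative of $\delta$, we set
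$$\kappa_i(y)=i-1-\lambda_i,\qquad \Delta_{i,y}(z)=\delta\big(\mathrm{diag}(z1_i,1_{n-i})\big)\,(z|z|)^{-i(i-1)/2}.$$

\begin{fact}[{\cite[\S2.3]{E1}}]\label{eig}
The points of the completed cohomology $\widetilde H^q(K^p)$, for $\TT=\HH$, are the points of a rigid space $\EE^q$, finite over the space of characters of $T$. The eigenspaces have finite dimension, and $\kappa=(\kappa_i):\EE^q\to\mathbb A^n$ has discrete fibres.
\end{fact}

Thus $\EE^q$ is the whole support of the Jacquet module, and not the closure of the classical points. The continuous characters of $\U(1)(\Q)\backslash\U(1)(\mathbb A_f)/\det K^p$ act on it by \emph{twisting}. Near the trivial character they form a disc, on which the restriction to $\Z_p^\times$ is a coordinate.

Let $f_i\in\mathfrak{gl}_n$ be the $i$-th simple lowering operator, and $m_i=\kappa_{i+1}-\kappa_i$.

\begin{fact}[{\cite[\S4.4]{E2}}]\label{comp}
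Let $e$ be an eigenvector whose weight is the highest weight $\lambda$ of $W$.
\begin{itemize}
\item[(i)] The vector $f_i^{m_i}e$ is zero, or is an eigenvector of algebraic weight with the same $\theta$ and with $\Delta_i$ replaced by $\Delta_iz^{-m_i}$. It is zero if $v_p(\Delta_i(p))<m_i$.
\item[(ii)] If $f_i^{m_i}e=0$ for all $i$, then $e$ is the image of a highest weight vector under an element of $\Hom_I(W,\Pi)$.
\end{itemize}
\end{fact}

The slope criterion holds because the $U_u$ preserve the unit ball. In case (ii) we call $e$ \emph{classical}. Accordingly, $u\in T^+$ will act on cohomology with coefficients in $W^\vee$ by $\lambda(u)[IuI]$. For an interval $J\subset\{1,\dots,n\}$, a vector is \emph{$J$-finite} if, whenever $i,i+1\in J$, the number $m_i$ is a positive integer and $f_i^{m_i}$ kills the vector.

\subsection{Refinements and Galois representations}

Let $\pi$ be discrete and $W$-cohomological, with $\pi_p^I\ne0$. A \emph{refinement} of $\pi$ is a tuple $\RR=(\phi_1,\dots,\phi_n)$ such that $\pi_p$ embeds in the normalized induction of the unramified characters sending $p$ to $p^{(1-n)/2}\phi_i$. It defines an eigencharacter $\delta$ of $T^+$ on $\pi_p^I$, for which
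\begin{equation}\label{Delta}
\kappa_i=k_i:=i-1-\lambda_i,\qquad \Delta_i(z)=(\phi_1\cdots\phi_i)^{v_p(z)}z^{-(k_1+\dots+k_i)}.
\end{equation}
All the eigencharacters arise in this way. We write $\Gamma_E$ for the absolute Galois group of $E$. All $p$-adic Hodge theory refers to the place $v$.

\begin{fact}\label{gal}
There is a semisimple representation
$$\rho_\pi=\bigoplus_a\rho_a\otimes(1\oplus\eps^{-1}\oplus\dots\oplus\eps^{1-d_a})$$
of $\Gamma_E$, of dimension $n$, with $\rho_a$ pure of weight $n-d_a$, such that:
\begin{itemize}
\item[(i)] At a split prime $\ell\neq p$ where $\pi$ is unramified, the Frobenius eigenvalues are the Satake parameters multiplied by $\ell^{(n-1)/2}$.
\item[(ii)] $\rho_\pi$ is semistable at $v$, with Hodge--Tate weights $k_1<\dots<k_n$ and Frobenius eigenvalues $\phi_1,\dots,\phi_n$.
\item[(iii)] $\rho_\pi$ determines the component of $\pi$ at every split prime. When that component is unramified, it is the full induction of a unitary character of $\prod_a\GL_{d_a}^{\dim\rho_a}$.
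\end{itemize}
\end{fact}

This combines cohomological base change \cite{Sh} (stated there for the similitude group, to which one extends $\pi$), the description of the discrete spectrum of $\GL_n$ \cite{MW}, and temperedness and local-global compatibility for its cuspidal constituents \cite{Ca1,Ca2}.

\subsection{Representations that are cohomological in degree $q$}\label{type}

Let $1\le q\le n-2$ and $d=n-q$. A discrete representation $\pi$ is \emph{of type $q$} if $\pi_p$ is unramified, $\pi^{K^p}\neq0$, $\pi$ is $W$-cohomological in degree $q$ for some $W$, and
$$\rho_\pi=\chi\oplus\chi\eps^{-1}\oplus\dots\oplus\chi\eps^{1-d}\oplus\rho',$$
with $\chi$ a character of Weil weight $q$ and $\rho'$ pure of weight $n-1$. This is the shape of the theta lift of a tempered representation of a unitary group in $q$ variables; see \cite{BMM} for the role of such lifts in low degree. The Weil weights of $\rho_\pi$ are
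\begin{equation}\label{weil}
q,\ q+2,\ \dots,\ q+2(d-1),\quad\text{and}\quad n-1=q+(d-1)\quad(q\text{ times}).
\end{equation}

Given a refinement $\RR$, let $A$ be the set of $i$ such that $\phi_i$ belongs to one of the $\chi\eps^{-j}$, and $B$ the set of $i$ such that $k_i$ does. The set $B$ is an interval. Let $J$ be the smallest interval containing $A\cup B$.

\begin{definition}\label{gp}
The pair $(\pi,\RR)$ is \emph{in general position} if:
\begin{itemize}
\item[(a)] for each $i$, the product $\phi_1\cdots\phi_i$ is a simple eigenvalue on $\Lambda^i\Dc(\rho_\pi)$;
\item[(b)] the flag defined by $\RR$ on $\Dc(\rho')$ is transverse to the Hodge filtration;
\item[(c)] if $d$ is odd, no non-zero subrepresentation of $\rho'$ has Hodge--Tate weights whose mean is the weight of $\chi\eps^{-(d-1)/2}$.
\end{itemize}
\end{definition}

In the terms of \cite[\S2.4]{BC}, (a) says that $\RR$ is regular and (b) that it is non-critical on $\rho'$. Condition (c) is automatic if $B$ contains $1$ or $n$.

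Assume general position. The $\phi_i$ are then distinct. Define a permutation $\sigma$ as follows. If $\phi_i$ belongs to $\chi\eps^{-j}$, then $k_{\sigma(i)}$ is the weight of that character. On the complement of $A$, $\sigma$ is the increasing bijection onto the complement of $B$. By (a) and (b),
\begin{equation}\label{jump}
\text{the $\phi_1\cdots\phi_i$-eigenline has Hodge weight } k_{\sigma(1)}+\dots+k_{\sigma(i)}.
\end{equation}

\begin{lemma}\label{orb}
The permutation $\sigma$ fixes every $i\notin J$, and the orbit of every $i\in J$ meets $B$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $i\in J$ with $i<\min B$. If $i\in A$, then $\sigma(i)\in B$. Otherwise $\sigma(i)=i-\#\{a\in A:a<i\}$, so $\min A\le\sigma(i)<i$, and we conclude by induction. The case $i>\max B$ is symmetric.
\end{proof}

\section{The Newton strata at an auxiliary prime}

\subsection{Integral models}

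Fix a split prime $\ell\notin S$ and a place $w$ above it, so that $G(\Q_\ell)=\GL_n(\Q_\ell)$. Let $F$ be the Frobenius at $w$. Let $P(z)\in\HH[z]$ be the monic polynomial whose roots are the Satake parameters multiplied by $\ell^{(n-1)/2}$.

The variety $X$ has a smooth model at $w$; let $\XX$ be its base change to the strict henselization. It carries a one-dimensional $\ell$-divisible group of height $n$. Let $Y_h$ be the reduced locus of the special fibre where the connected part has height at least $h$. Thus $Y_1$ is the special fibre and $Y_{n+1}=\emptyset$. Put $Y_h^\circ=Y_h\setminus Y_{h+1}$. Let $Q_h$ be the upper parabolic subgroup of $\GL_n(\Q_\ell)$ with Levi factor $\GL_{n-h}\times\GL_h$.

\begin{fact}\label{geo}
\begin{itemize}
\item[(i)] Drinfeld level structures define regular schemes $\XX_m$, finite and flat over $\XX$, with $\XX=\XX_m/\GL_n(\Z/\ell^m)$. The group $G(\Q_\ell)$ acts on this tower, and the Hecke correspondences are finite and flat.
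\item[(ii)] $Y_h$ is smooth of dimension $n-h$. For $h\ge2$ it is proper and $Y_h^\circ$ is affine. The complement of $Y_2$ in the minimal compactification of $Y_1$ is affine.
\item[(iii)] The reduced preimage $Y^\circ_{h,m}$ of $Y_h^\circ$ in $\XX_m$ is smooth. The tower $(Y^\circ_{h,m})_m$ is induced from an open and closed subtower stable under $Q_h$. On the cohomology of that subtower, the unipotent radical acts trivially and $g\in\GL_h$ acts by $F^{v_\ell(\det g)}$.
\item[(iv)] For the coefficients $M$ and $W^\vee$, the cohomology of the geometric generic fibre of $\XX_m$ is that of the nearby cycles. In particular $H^*(X_{\bar E},M)=H^*(Y_1,M)$.
\end{itemize}
\end{fact}

The models are those of \cite[\S4]{RSZ}, with the auxiliary torus factor divided out. Assertions (i) and (iii) and the smoothness in (ii) are \cite[III.4, IV.1, IV.2]{HT}, whose proofs do not use compactness; they are summarized in \cite[\S\S1, 3]{Bo1}. Of the two conjugate Shimura data we choose the one that gives the normalization in (iii). The cusps are ordinary, and the affineness comes from the Hasse invariants \cite{It}, which are sections of ample line bundles. Assertion (iv) is the main result of \cite{LS}.

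\begin{lemma}\label{cyc}
The flat pull-back $c_h$ of the cycle $Y_h$ to the tower $(\XX_m)$ is invariant under $G(\Q_\ell)$.
\end{lemma}

\begin{proof}
It is invariant under $\GL_n(\Z_\ell)$. By the Iwasawa decomposition, it suffices to compare $c_h$ and $g^*c_h$, for $g\in Q_h$, along the inducing subtower. Their multiplicities can be computed on the deformation space of the $\ell$-divisible group at a closed point of that subtower, and this space does not depend on the point. The ratio of the multiplicities is therefore a homomorphism $\nu:Q_h\to\Q_{>0}$.

This homomorphism is trivial on compact subgroups and on the centre of $G(\Q_\ell)$. The centre of $\GL_{n-h}$ acts through isogenies with \'etale kernel and their inverses. These do not change the formal group, hence preserve the equations of $Y_h$, so $\nu$ is trivial there too. It follows that $\nu=1$.
\end{proof}

By absolute purity \cite{Fu} and the projection formula, cup product with the class of $c_h$ gives Hecke-equivariant isomorphisms
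\begin{equation}\label{pur}
\begin{split}
H^i(Y_h,M)(-h)&\simeq H^{i+2h}_{Y_h}(\XX,M),\\
H^i(Y^\circ_{h,m},W^\vee)(-h)&\simeq H^{i+2h}_{Y^\circ_{h,m}}(\XX_m,W^\vee).
\end{split}
\end{equation}
In particular the Gysin map of $Y_{h+1}\subset Y_h$ commutes with $\HH$.

\subsection{Congruence relations}

Write $H^i_h(M)=H^i(Y_h,Y_{h+1};M)$. Let $H^i_{h,\infty}(M)$ be the direct limit of the analogous groups for the $\XX_m$.

\begin{prop}\label{rel}
There is an integer $N$, independent of $M$, such that:
\begin{itemize}
\item[(i)] $H^i_h(M)=0$ for $i<n-h$;
\item[(ii)] $(pP(\ell^jF))^N$ kills $H_h^*(M)$ and $H^*(Y_h,M)$ for $0\le j<h$;
\item[(iii)] $(pP(\ell^{-1}F))^N$ kills $H^i_h(M)$ for $i>n-h$, if $h\ge2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $h\ge2$ this is Artin vanishing for the smooth affine variety $Y_h^\circ$. For $h=1$, let $j:Y_1^\circ\to Y^*$ be the inclusion into the affine variety of Fact~\ref{geo}(ii). For finite $M$, the group $H^i_1(M)=H^i_c(Y^*,Rj_*M)$ is dual to $H^{2n-2-i}(Y^*,j_!M^\vee)$, which vanishes for $i<n-1$.

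(ii) Pull-back sends $H^*_h(M)$ to the spherical vectors of $H^*_{h,\infty}(M)$. By the trace map, its kernel is killed by $|\GL_n(\mathbb F_\ell)|$. The target is induced from $Q_h$, so the spherical Hecke algebra acts on its spherical vectors through the constant term. In normalized terms the inducing character of $\GL_h$ is $F^{v_\ell(\det)}|\det|^{(n-h)/2}$. Its Satake parameters, multiplied by $\ell^{(n-1)/2}$, are
\begin{equation}\label{seg}
F,\ \ell F,\ \dots,\ \ell^{h-1}F.
\end{equation}
So $P(z)$ acts as a multiple of $\prod_{j<h}(z-\ell^jF)$. This proves the claim for $H_h^*(M)$. The group $H^*(Y_h,M)$ is filtered by subquotients of the $H^*_{h'}(M)$, $h'\ge h$.

(iii) For $i>n-h$ we have $H^i(Y_h^\circ,M)=0$, so the Gysin map $H^{i-2}(Y_{h+1},M)(-1)\to H^i(Y_h,M)$ is onto. By (ii), a fixed power of $pP(\ell^{-1}F)$ kills its source, hence its target. Now use the exact sequence $H^{i-1}(Y_{h+1},M)\to H^i_h(M)\to H^i(Y_h,M)$, whose outer terms both lie above the middle degree.
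\end{proof}

From now on $q$ and $d=n-q$ are as in \S\ref{type}, and we put
$$\TT=\HH[F],\qquad t=P(\ell^{-1}F)\,P'(F)\,P(\ell^dF)\in\TT.$$

\subsection{Completed cohomology of the strata}

Let $\Lambda=\Z_p[[I]]$. By Proposition~\ref{rel}(i), the functor $H^{n-h}_h$ is left exact. It commutes with filtered colimits and is finite on finite modules. So it equals $\Hom_\Lambda(D_h,-)$ for a finitely generated $\Lambda$-module $D_h$. Put
$$\Pi_h=\Hom_{\mathrm{cont}}(D_h,L)=L\otimes\varprojlim_s H^{n-h}_h\big(C(I,\Z/p^s)\big).$$
This is the completed cohomology of the pair $(Y_h,Y_{h+1})$ in degree $n-h$. It is an admissible unitary representation of $G(\Q_p)$ with an action of $\TT$, and
\begin{equation}\label{class}
\Hom_I(W,\Pi_h)=H^{n-h}_h(W^\vee).
\end{equation}
The pair $(Y_1,Y_{d+1})$ has no cohomology below degree $q$, so the same construction applies to it in degree $q$. We call the result $\Pi_0$.

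\begin{prop}\label{inj}
\begin{itemize}
\item[(i)] For $h\ge2$, some power $\tau$ of $pt$, as an endomorphism of $\Pi_h$, factors continuously and $I$-equivariantly through $C(I,L)^s$ for some $s$.
\item[(ii)] There is an equivariant exact sequence $0\to\Pi_0\to\Pi_d\xrightarrow{\partial}\Pi_{d-1}$.
\item[(iii)] $\Pi_0$ and $\widetilde H^q(K^p)$ have the same points for $\TT$ with $t\ne0$.
\item[(iv)] $P(\ell^jF)$ is nilpotent on $\widetilde H^q(K^p)$ and on $H^q(X_{\bar E},W^\vee)$ for $0\le j<d$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Embed $M$ in an injective module $M'$. Then $\Ext^1_\Lambda(D_h,M)$ is the cokernel of $H^{n-h}_h(M')\to H^{n-h}_h(M'/M)$, so it embeds $\TT$-equivariantly in $H_h^{n-h+1}(M)$. By Proposition~\ref{rel}(iii), it is killed by a power $\tau$ of $pt$ independent of $M$. Passing to inverse limits of finite modules, $\tau$ kills $\Ext^1_\Lambda(D_h,R)$, where $R$ is the kernel of a surjection $\Lambda^s\to D_h$. So $\tau:D_h\to D_h$ lifts to $\Lambda^s$. Now dualize.

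(ii) By Proposition~\ref{rel}(i), the pair $(Y_1,Y_{d-1})$ has no cohomology in degrees $\le q+1$. So $H^q(Y_1,Y_{d+1};M)=H^q(Y_{d-1},Y_{d+1};M)$. As $H^q_{d-1}(M)=0$, this is the kernel of $H^q_d(M)\to H^{q+1}_{d-1}(M)$.

(iii) By Proposition~\ref{rel}(ii) for $Y_{d+1}$, a fixed power $\tau'$ of $pt$ kills the kernel and cokernel of $H^q(Y_1,Y_{d+1};M)\to H^q(Y_1,M)$. There is then a natural map in the other direction such that both composites are $\tau'^2$. These maps pass to the limit.

(iv) By Proposition~\ref{rel}(i), $H^q(Y_1,M)$ injects into $H^q(Y_d,M)$. Apply Proposition~\ref{rel}(ii).
\end{proof}

\subsection{Automorphy}

Under parabolic induction, the Grothendieck groups of finite length representations of the $\GL_m(\Q_\ell)$ form a polynomial ring, with one variable for each segment \cite[7.5]{Z}. For a segment of unramified characters, this variable is a character of $\GL_m(\Q_\ell)$. Let $Z_h(\alpha)$ be the one whose Satake parameters, multiplied by $\ell^{(n-1)/2}$, are $\alpha,\ell\alpha,\dots,\ell^{h-1}\alpha$. A subscript $y$ will denote a generalized eigenspace.

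\begin{prop}\label{aut}
Let $y=(\theta,\delta)$ be a pair of characters of $\TT$ and $T$ with $\theta(t)\neq0$, such that $\alpha=\theta(F)$ has Weil weight less than $n$. Suppose that for some $h\geq1$
$$\sum_i(-1)^i\dim H^i_h(W^\vee)_y\neq0.$$
Then there is a discrete $W$-cohomological representation $\pi'$, of level $IK^p$ away from $\ell$, with a refinement, which gives rise to $\delta$ and to $\theta$ away from $\ell$. It can be chosen so that the class of $\pi'_\ell$ involves the variable $Z_h(\alpha)$.
\end{prop}

\begin{proof}
By Proposition~\ref{rel}(ii), $\alpha$ is a root of $\theta(P)$. Since $\theta(t)\ne0$, it is a simple root and $\alpha/\ell$ is not a root.

We work in the direct limit over $m$, with coefficients in $W^\vee$. All the groups are then admissible representations of $G(\Q_\ell)$. For them, the subscript $y$ denotes the summand cut out by the eigenvalues away from $\ell$, by $F=\alpha$, and by the unramified cuspidal support that $\theta(P)$ determines. By Fact~\ref{geo}(iii) and \eqref{seg},
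\begin{equation}\label{euler}
[H^*(Y_{1,\infty})_y]=\sum_{j=1}^n[H^*_{j,\infty}(W^\vee)_y]=\sum_{j=1}^n s_j\cdot Z_j(\alpha),
\end{equation}
where $Y_{1,m}$ is the special fibre of $\XX_m$ and $s_j$ is a virtual representation of $\GL_{n-j}(\Q_\ell)$. As $\alpha$ is simple, it does not occur in the cuspidal support of $s_j$. So no $s_j$ involves any of the variables $Z_{j'}(\alpha)$. The term $j=h$ is non-zero, as one sees by taking spherical vectors. Hence \eqref{euler} involves $Z_h(\alpha)$.

The cohomology of $\XX_m$ with supports in the special fibre is filtered by subquotients of the groups $H^*(Y^\circ_{j,m})(-j)$, by \eqref{pur}. On a constituent of such a group where $F=\alpha$, the untwisted Frobenius is $\alpha/\ell^j$. By \eqref{seg}, the cuspidal support then contains $\alpha/\ell$. So the $y$-part of the cohomology with supports vanishes.

By Fact~\ref{geo}(iv), $H^*(Y_{1,\infty})_y$ is therefore the $y$-part of the cohomology of the generic fibre over $E_w^{\mathrm{nr}}$. The latter is built from the inertia invariants of the geometric cohomology and the $(-1)$-twist of its coinvariants. The cone in Fact~\ref{IH} does not contribute, since the Weil weight of $\alpha$ is less than $n$. So \eqref{euler} is an integral combination of classes $[\pi'_\ell]$ with $\pi'$ as in the statement, and one of them involves $Z_h(\alpha)$.
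\end{proof}

\section{The families attached to a stratum}

\subsection{Construction}

Let $J$ be an interval and $\lambda$ an algebraic weight. The characters $\lambda\mu$ of $T_0$, where the components $\mu_i$ for $i\in J$ are all equal, form a space of dimension $n+1-|J|$. We write $\Omega$ for a small polydisc in it centred at $\lambda$.

\begin{prop}\label{fam}
Let $h\ge2$. Let $y$ be a point of $\Pi_h$ of algebraic weight $\lambda$, with $t(y)\ne0$, which has a $J$-finite eigenvector. For $\Omega$ small enough, there is a finite projective $\OO(\Omega)$-module $\NN\subset\Pi_h\hat\otimes\OO(\Omega)$, stable under $\TT$ and $T^+$, consisting of locally analytic, $N_0$-invariant, $J$-finite vectors of the universal weight. The reduced spectrum $\VV$ of the $\OO(\Omega)$-algebra generated by $\TT$ and $T^+$ on $\NN$ has the following properties.
\begin{itemize}
\item[(i)] It is finite over $\Omega$, each irreducible component maps onto $\Omega$, and $y$ is the only point above $\lambda$.
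\item[(ii)] Each point of $\VV$ has $t\neq0$, and has an eigenvector in $\Pi_h$ obtained by specializing $\NN$.
\item[(iii)] Each point of $\Pi_h$ close enough to $y$, with weight in $\Omega$ and with a $J$-finite eigenvector, lies in $\VV$.
\end{itemize}
\end{prop}

\begin{proof}
Let $r$ be large. For a Banach representation $\Pi$ of $I$, let $\mathcal M^r(\Pi)$ be the Banach $\OO(\Omega)$-module of vectors in $\Pi\hat\otimes\OO(\Omega)$ which are analytic for $1+p^rM_n(\Z_p)$, $N_0$-invariant, $J$-finite and of the universal weight. It is functorial in $\Pi$.

For $\Pi=C(I,L)$ this is the usual parahoric induction. It consists of the $r$-analytic functions on the lower unipotent part of $I$ which are locally polynomial, in a fixed finite-dimensional space, along the block $J$. So $\mathcal M^r(C(I,L))$ is orthonormalizable and commutes with specialization, and its inclusion in $\mathcal M^{r+1}(C(I,L))$ is compact.

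Let $U=U_u$ with $u=\mathrm{diag}(p^{n-1},\dots,p,1)$. It maps $\mathcal M^{r}(\Pi_h)$ to $\mathcal M^{r-1}(\Pi_h)$. In particular, every $J$-finite eigenvector with weight in $\Omega$ is $r$-analytic. Write $\tau=ab$ as in Proposition~\ref{inj}(i), with $b:\Pi_h\to C(I,L)^s$. Then $bUa$ is a compact operator on $\mathcal M^r(C(I,L)^s)$, while $a\circ bU=\tau U$.

Let $\nu$ be the slope of $\tau U$ at $y$. For small $\Omega$, Riesz theory \cite{Bu} gives a monic polynomial $Q$, with $Q(0)$ a unit, such that $\ker Q(bUa)$ is a finite projective direct summand which specializes at each weight to the part of slope $\le\nu$. The maps $a$ and $bU$ go back and forth between $\ker Q(bUa)$ and $\ker Q(\tau U)\subset\mathcal M^r(\Pi_h)$, and both composites are invertible. So these two modules are isomorphic, and the same holds at each weight.

Thus $\ker Q(\tau U)$ is finite projective, and its fibres are the corresponding kernels in $\Pi_h$. They contain all the $J$-finite eigenvectors on which $\tau U$ has slope $\le\nu$. The module is stable under $\TT$ and $T^+$, because these commute with $\tau U$. The spectrum of the algebra they generate is finite over $\Omega$, and its components map onto $\Omega$ \cite[Lemme 6.2.10]{Ch}. Shrink $\Omega$, and let $\NN$ be the summand corresponding to the connected component of $y$.
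\end{proof}

\subsection{Periods}

Let $\Delta$ be a character of $\Q_p^\times$, and $D(\Delta)$ the associated $(\varphi,\Gamma)$-module of rank one over the Robba ring. A representation $V$ \emph{has a $\Delta$-period} if $\Hom(D(\Delta),\Dr(V))\neq0$. When $V$ is crystalline and $\Delta(z)=\phi^{v_p(z)}z^{-k}$, this means that $\mathrm{Fil}^k\Dc(V)^{\varphi=\phi}\ne0$.

\begin{lemma}\label{closed}
Let $C$ be a reduced affinoid, with a continuous pseudo-character of $\Gamma_E$ and a continuous character $\Delta:\Q_p^\times\to\OO(C)^\times$. Let $\rho_y$ be the semisimple representation at $y\in C$. The set of $y$ such that $\rho_y$ has a $\Delta_y$-period is Zariski closed.
\end{lemma}

\begin{proof}
We may assume that $C$ is irreducible and the set is Zariski dense. By \cite[Lemma 7.8.11]{BC}, a blow-up of an irreducible finite cover of $C$ carries a locally free representation whose fibres have semisimplification $\rho_y$, and are semisimple on a dense Zariski open set. The cohomology of a family of $(\varphi,\Gamma)$-modules is a perfect complex compatible with base change \cite[\S4.4]{KPX}, so the dimension of $H^0$ of the fibres is upper semicontinuous. Hence every fibre has a period. By left exactness, so does one of its Jordan--H\"older factors.
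\end{proof}

\begin{prop}\label{per}
In Proposition~\ref{fam}, take $|J|=1$, so that $\VV$ has dimension $n$. There is a continuous pseudo-character $\Gamma_E\to\OO(\VV)$ of dimension $n$, compatible with $\HH$ at the split primes outside $S\cup\{\ell\}$. For every $y'\in\VV$, the Sen weights of $\rho_{y'}$ are the $\kappa_i(y')$, and $\Lambda^i\rho_{y'}$ has a $\Delta_{i,y'}$-period for every $i$.
\end{prop}

\begin{proof}
The functions $v_p(\Delta_i(p))$ are bounded on $\VV$. By Proposition~\ref{fam}(i), the points of algebraic weight at which all the $m_i$ exceed a given bound are Zariski dense. If the bound is large, their eigenvectors are classical by Fact~\ref{comp}, so they occur in $H^{n-h}_h(W^\vee)$ by \eqref{class}. They occur in no other degree, by Proposition~\ref{rel}. The Weil weight of $F$ is at most $n-h$, since $H^*_h$ is cohomology with compact supports. By Proposition~\ref{aut}, these points come from refined discrete representations $\pi'$.

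The Hecke operators are power-bounded, so after shrinking $\Omega$ they generate a relatively compact subring of $\OO(\VV)$. Then \cite[Proposition 7.1.1]{Ch} interpolates the $\rho_{\pi'}$. The numbers $v_p(\phi_i)-k_i$ are bounded, so for a large bound no ratio $\phi_i/\phi_j$ equals $p$. Hence $\rho_{\pi'}$ is crystalline, and by \eqref{Delta} it has the required weights and periods. The periods extend to all points by Lemma~\ref{closed}. So do the weights, because the Sen polynomial is analytic on the cover used in that lemma.
\end{proof}

\section{Rigidity}

\begin{theorem}\label{rig}
Let $1\le q\le n-2$. Let $\pi$ be of type $q$, and let $(\pi,\RR)$ be in general position, with interval $J$. Then $(\pi,\RR)$ defines a point $x$ of $\EE^q$, and the functions $\kappa_i-\kappa_j$, for $i,j\in J$, take constant values on a neighbourhood of $x$. Hence
$$\dim_x\EE^q\le n+1-|J|.$$
If $|J|=n$, then $x$ has a neighbourhood in $\EE^q$ consisting of twists of $x$.
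\end{theorem}

\subsection{Passing to the stratum}\label{pass}

Let $\Phi\in\Gamma_E$ be a Frobenius element at $w$, and $\alpha=\chi(\Phi)$. By \eqref{weil}, $\alpha$ is the only eigenvalue $\beta$ of $\rho_\pi(\Phi)$ such that $\beta,\ell\beta,\dots,\ell^{d-1}\beta$ are all eigenvalues. It is simple, and neither $\alpha/\ell$ nor $\ell^d\alpha$ is an eigenvalue. Extend $x$ to $\TT$ by $F\mapsto\alpha$, and call the result $\tilde x$. Then $t(\tilde x)\ne0$.

By Fact~\ref{IH}, $x$ occurs in $H^q(X_{\bar E},W^\vee)$, and by Proposition~\ref{inj}(iv) so does $\tilde x$. By Proposition~\ref{rel}(ii) for $Y_{d+1}$, it occurs in $H^q(Y_1,Y_{d+1};W^\vee)=\Hom_I(W,\Pi_0)$. Hence $\tilde x$ is a point of $\Pi_0\subset\Pi_d$ with a classical eigenvector, and $x\in\EE^q$. Let $\VV$ be the family of Proposition~\ref{per} through $\tilde x$, for $\Pi_d$.

Say that $(\gamma,c)\in\GL_n\times\mathbb G_m$ \emph{has a chain} if for some $\beta$ all the $\beta c^{-j}$, $0\le j<d$, are eigenvalues of $\gamma$. This is a Zariski closed condition. Let $\VV_0\subset\VV$ be the Zariski closed set of $y$ such that $(\rho_y(g),\eps(g))$ has a chain for every $g\in\Gamma_E$.

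Let $y\in\EE^q$ be close to $x$, and choose an eigenvalue of $F$ on its eigenspace. By Proposition~\ref{inj}(iv) and the continuity of roots, this eigenvalue is close to $\alpha$. By Propositions~\ref{inj}(ii), (iii) and \ref{fam}(iii), we obtain a point of $\VV$ close to $\tilde x$. Proposition~\ref{inj}(iv) holds at every split prime outside $S$, so by Chebotarev's theorem this point lies in $\VV_0$.

It therefore suffices to prove the assertion on the $\kappa_i-\kappa_j$ on each irreducible component $C$ of $\VV_0$ through $\tilde x$.

\subsection{The characters persist}

Let $\rho$ be the semisimple representation of $\Gamma_E$ over an algebraic closure of $\mathrm{Frac}\,\OO(C)$ attached to the pseudo-character. The eigenvalues of each $\rho(g)$ are integral over $\OO(C)$. Replace $C$ by its normalization in a suitable finite extension, and $\tilde x$ by a point above it. Then $\OO(C)$ contains the eigenvalues of $\rho(\Phi)$ and the traces of the irreducible constituents of $\rho$. A constituent $V$ specializes at $\tilde x$ to a summand $\bar V$ of $\rho_\pi$.

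\begin{prop}\label{split}
There is a continuous character $\chi_C:\Gamma_E\to\OO(C)^\times$, specializing to $\chi$, such that $\rho=\chi_C\oplus\chi_C\eps^{-1}\oplus\dots\oplus\chi_C\eps^{1-d}\oplus\rho'_C$.
\end{prop}

\begin{proof}
Let $\mathbf H$ be the Zariski closure of the image of $\rho\oplus\eps$. It is reductive, and all its elements have a chain. Choose a maximal torus $\mathbf S$ containing the semisimple part $\gamma$ of a positive power of $\Phi$. Since $\mathbf S$ is irreducible, there is a weight $\omega$ of $\rho|_{\mathbf S}$ such that the $\omega\eps^{-j}$, $0\le j<d$, are all weights. Evaluate at $\gamma$ and specialize at $\tilde x$. By \eqref{weil}, $\omega$ corresponds to the unique eigenvalue of Weil weight $q$. So $\omega$ is unique, and is fixed by the normalizer of $\mathbf S$ in $\mathbf H$. It follows that $\omega$ is trivial on the coroots, and that its restriction to the connected centre $\mathbf Z$ of $\mathbf H^\circ$ is fixed by $\mathbf H$.

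Let $V_j$ be an irreducible constituent of $\rho$ in which $\omega\eps^{-j}$ occurs. Then $\mathbf Z$ acts on $V_j$ by $\omega\eps^{-j}$. As $\eps$ has infinite order, the $V_j$ are pairwise distinct. Comparing on $\mathbf Z$ and on the coroots, we get
\begin{equation}\label{det}
\det V_j=(\omega\eps^{-j})^{\dim V_j}\quad\text{on }\mathbf S.
\end{equation}
So $q+2j$ is one of the Weil weights of $\bar V_j$, and is also their mean.

For each $j\ne(d-1)/2$, \eqref{weil} shows that $\bar V_j$ contains $\chi\eps^{-j}$. All the remaining constituents of $\rho_\pi$ have Weil weight $n-1\neq q+2j$. The value of the mean then forces $\bar V_j=\chi\eps^{-j}$. In particular $\chi_C:=V_0$ is a character, equal to $\omega$ on $\mathbf S$. By \eqref{det}, the character $\det V_j\cdot(\chi_C\eps^{-j})^{-\dim V_j}$ has finite order for every $j$.

If $j=(d-1)/2$, then $\bar V_j$ is a summand of $\chi\eps^{-j}\oplus\rho'$ whose mean Hodge--Tate weight is that of $\chi\eps^{-j}$. By Definition~\ref{gp}(c), again $\bar V_j=\chi\eps^{-j}$.

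Thus each $V_j$ is the product of $\chi_C\eps^{-j}$ and a character of finite order. The latter is trivial at $\tilde x$, hence trivial. Finally, let $Q(z)=\det(z-\rho(\Phi))/(z-\chi_C(\Phi))$. Then $\mathrm{tr}\,\rho(gQ(\Phi))=Q(\chi_C(\Phi))\chi_C(g)$ with $Q(\chi_C(\Phi))\neq0$, so $\chi_C$ is continuous.
\end{proof}

\subsection{End of the proof of Theorem~\ref{rig}}

The Sen weight of $\chi_C\eps^{-j}$ is an analytic function on the irreducible space $C$. By Proposition~\ref{per} it equals one of the $\kappa_b$, and $b\in B$ is found by evaluating at $\tilde x$. Call this character $\chi_b$. The Sen weights of $\rho'_C$ are then the $\kappa_b$, $b\notin B$.

Fix $i$. For a subset $\Xi\subset\{1,\dots,n\}$ with $i$ elements, put
$$V_\Xi=\bigotimes_{b\in\Xi\cap B}\chi_b\otimes\Lambda^{|\Xi\setminus B|}\rho'_C.$$
This depends only on $\Xi\cap B$, and $\Lambda^i\rho$ is a direct sum of such representations. So at each $y\in C$, one of them has a $\Delta_{i,y}$-period. The saturation of the image of this period is $D(\Delta_{i,y}z^{-m})$ for an integer $m\ge0$. Since $\Dr$ is \'etale, $m\le v_p(\Delta_{i,y}(p))$, which is bounded on $C$. The Sen weight of a saturated submodule is a Sen weight of the ambient module. Hence $C$ is covered by finitely many sets
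$$\Big\{y:\ V_{\Xi,y}\text{ has a $\Delta_{i,y}z^{-m}$-period},\quad \sum_{a\le i}\kappa_a(y)+m=\sum_{b\in\Xi}\kappa_b(y)\Big\}.$$
They are Zariski closed by Lemma~\ref{closed}, so one of them is $C$.

Evaluate at $\tilde x$. The space $\Dc(V_{\Xi,\tilde x})$ contains an eigenvector for $\phi_1\cdots\phi_i$ lying in the step $\sum_{b\in\Xi}k_b$ of the Hodge filtration. Put $\Xi_0=\sigma(\{1,\dots,i\})$. By Definition~\ref{gp}(a), $\Xi\cap B=\Xi_0\cap B$. By \eqref{jump}, $\sum_{\Xi}k_b\le\sum_{\Xi_0}k_b$. But $\Xi_0\setminus B$ is an initial segment of the complement of $B$, and the $k_b$ are strictly increasing. So $\Xi=\Xi_0$.

Therefore $\sum_{a\le i}(\kappa_{\sigma(a)}-\kappa_a)$ is constant on $C$ for every $i$, and so is $\kappa_{\sigma(i)}-\kappa_i$. The differences $\kappa_b-\kappa_{b'}$ for $b,b'\in B$ are constant as well. By Lemma~\ref{orb}, $\kappa_i-\kappa_j$ is constant for all $i,j\in J$. The bound on the dimension follows, since $\kappa$ has discrete fibres.

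Suppose that $|J|=n$. A point $y$ near $x$ then has $\kappa(y)=\kappa(x)+(c,\dots,c)$ with $c$ small. A small twist of $y$ is close to $x$ and lies in the same fibre of $\kappa$, so it equals $x$. \qed

\begin{remark}
The family $\VV$ has dimension $n$ and a dense set of automorphic points. So even the rigid points deform in all directions, once one allows other cohomological degrees and ramification at the single prime $\ell$. This is compatible with \cite[Theorem 2]{B}, where the ramification is constrained at every prime.
\end{remark}

\section{The dimension formula}

\subsection{Arbitrary degree}

Call $i\in\{1,\dots,n-1\}$ a \emph{cut} if $i$ and $i+1$ are not both in $J$.

\begin{theorem}\label{dim}
Keep the hypotheses of Theorem~\ref{rig}. If $q=n-2$, assume moreover that $\sum_{a\le i}(v_p(\phi_a)-k_a)<k_{i+1}-k_i$ for every cut $i$. Then
$$\dim_x\EE^q=n+1-|J|.$$
\end{theorem}

\begin{lemma}\label{none}
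Under these hypotheses, $\Pi_{d-1}$ has no $J$-finite eigenvector for $\tilde x$.
\end{lemma}

\begin{proof}
We first exclude classical eigenvectors. For $i\le q$ we have $H^i_{d-1}(W^\vee)=0$. For $i\ge q+2$, this group lies between $H^{i-1}(Y_d,W^\vee)$ and $H^i(Y_{d-1},W^\vee)$. As the strata are smooth, its Weil weights are at least $q+1$, while $\alpha$ has weight $q$. So $H^*_{d-1}(W^\vee)_{\tilde x}$ is concentrated in degree $q+1$.

If it were non-zero, Proposition~\ref{aut} would give $\pi'$ with $\rho_{\pi'}=\rho_\pi$ such that $[\pi'_\ell]$ involves $Z_{d-1}(\alpha)$. But by Fact~\ref{gal}(iii), $[\pi'_\ell]=[\pi_\ell]$ is the product of $Z_d(\alpha)$ and of variables $Z_1(\beta)$ with $\beta\ne\alpha$. So the group vanishes, and by \eqref{class} there is no classical eigenvector.

Now let $e$ be a $J$-finite eigenvector. By Fact~\ref{comp}(ii), $f_i^{m_i}e\ne0$ for some cut $i$. If $q=n-2$, this contradicts the slope condition, by Fact~\ref{comp}(i). Otherwise $d-1\ge2$, and Proposition~\ref{per} applies to the point of $\Pi_{d-1}$ defined by $f_i^{m_i}e$. The Galois representation of that point is $\rho_\pi$, so $\Lambda^i\rho_\pi$ has a $\Delta_{i,x}z^{-m_i}$-period. By \eqref{jump},
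$$k_{\sigma(1)}+\dots+k_{\sigma(i)}\ge k_1+\dots+k_i+m_i.$$
This is false, because $\sigma$ preserves $\{1,\dots,i\}$ when $i$ is a cut (Lemma~\ref{orb}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
By \S\ref{pass}, $\tilde x$ has a classical eigenvector in $\Pi_d$. So Proposition~\ref{fam} applies with the interval $J$, and gives $\Omega$, $\NN$ and $\VV$. We claim that $\partial\NN=0$ in $\Pi_{d-1}\hat\otimes\OO(\Omega)$.

If not, $\partial\NN$ is non-zero on some line through the centre of $\Omega$. Let $s$ be a coordinate on that line vanishing at the centre, and let $r$ be the least order of vanishing at $s=0$ of an element of $\partial\NN$. Taking the coefficient of $s^r$ defines a non-zero map $\NN\to\Pi_{d-1}$. It commutes with $\TT$ and $T^+$, and factors through the fibre of $\NN$ at the centre. Its image consists of locally analytic, $N_0$-invariant, $J$-finite vectors. The only system of eigenvalues in that fibre is $\tilde x$, so this contradicts Lemma~\ref{none}.

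By the claim and Proposition~\ref{inj}(ii), (iii), every point of $\VV$ gives a point of $\EE^q$. These points tend to $x$ as their weight tends to the centre. So the image of every neighbourhood of $x$ in the weight space contains a neighbourhood of the centre of $\Omega$. Hence $\dim_x\EE^q\ge n+1-|J|$, and Theorem~\ref{rig} gives the equality.
\end{proof}

\subsection{Degree $1$}

\begin{theorem}\label{one}
Let $n\ge3$. Let $\pi$ be any discrete automorphic representation of $\U(n-1,1)$ of tame level $K^p$, unramified at $p$ and cohomological in degree $1$. Then $\pi$ is of type $1$ and has $n$ refinements. For the one with $A=B$, the eigenvariety $\EE^1$ has dimension $2$ at the corresponding point. For each of the other $n-1$, the corresponding point has a neighbourhood in $\EE^1$ consisting of its twists.
\end{theorem}

\begin{proof}
An eigenvalue of $F$ on the $\pi$-part of $IH^1=H^1(X_{\bar E},W^\vee)$ has Weil weight $1$. By Proposition~\ref{rel}(ii), it is a Frobenius eigenvalue of $\rho_\pi$. In the notation of Fact~\ref{gal}, we get $n-d_a+2j=1$ for some $a$ and some $j\ge0$. So $d_a=n-1$, and $\rho_a$ is a character $\chi$ because $2(n-1)>n$. Thus $\pi$ is of type $1$, and $\rho'$ is a character.

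Let $\phi$ and $\phi'$ be the crystalline eigenvalues of $\chi$ and $\rho'$. Suppose that $\phi'=p^c\phi$ with $c\in\Z$. Complex absolute values give $c=(n-2)/2$. Valuations then show that $\rho'$ and $\chi\eps^{-c}$ have the same Hodge--Tate weight, which contradicts Fact~\ref{gal}(ii). So $\phi'/\phi\notin p^\Z$.

By Fact~\ref{gal}(iii) and the geometric lemma, the refinements are obtained by inserting $\phi'$ at any of the $n$ positions in the list $p^{n-2}\phi,\dots,p\phi,\phi$. A product of $i$ eigenvalues which contains $\phi'$ differs from every product of $i$ eigenvalues which does not. Among the products of its own kind, $\phi_1\cdots\phi_i$ is the only one of largest valuation. This proves Definition~\ref{gp}(a). Condition (b) is empty for a character, and (c) holds because the $k_i$ are distinct.

Since $|A|=|B|=n-1$, we have $|J|=n$ unless $A=B$, and Theorem~\ref{rig} applies. If $A=B$, then $|J|=n-1$, and at the only cut $i$ we have $\sum_{a\le i}(v_p(\phi_a)-k_a)=0$. So Theorem~\ref{dim} applies, also when $n=3$.
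\end{proof}

\begin{remark}
For $n=3$, the refinement with $A=B$ is the one called (a) in \cite{B}, and the others are (b) and (c). Theorem~\ref{one} contains \cite[Theorem 1]{B}. Indeed, a positive-dimensional family as defined there would give a sequence of distinct points of $\EE^1$ converging to $x$ with $\kappa_1$ constant, whereas a small non-trivial twist changes $\kappa_1$.
\end{remark}

\begin{remark}
Suppose that $\rho'$ is ordinary at $v$, and order its eigenvalues by increasing slope. The slope condition of Theorem~\ref{dim} then holds, and by moving $A$ one obtains for $J$ any interval containing $B$. If these refinements are in general position, the single representation $\pi$ gives points of $\EE^q$ of every local dimension from $1$ to $q+1$.
\end{remark}

\begin{remark}
In degree $q\ge2$ our results are not complete. We do not treat the pairs that fail Definition~\ref{gp}, nor Arthur parameters other than those of \S\ref{type}. The slope condition for $q=n-2$ is needed only because the cusps prevent us from proving Proposition~\ref{inj}(i) for $h=1$.
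\end{remark}

\end{document}
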